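# Recognizing $n$-dimensional Sierpiński compacta among boundaries of Coxeter groups.

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge1$ we give necessary and sufficient conditions for the visual boundary of an arbitrary Coxeter system to be the $n$-dimensional Sierpiński compactum. If $n\le2$, or if the nerve is a sphere with holes, these are conditions on the labelled nerve alone. In general they reduce the problem to that of recognizing sphere boundaries. We deduce that a word-hyperbolic right-angled Coxeter group can have such a boundary only for $n\le2$, which answers a question of Świątkowski. For every $n\ge3$ we construct examples whose nerves are not spheres with holes.

## 1. Introduction.

Let $(W,S)$ be a Coxeter system with $S$ finite. Its Coxeter–Davis complex is CAT(0) for Moussong's metric, and the visual boundary of this complex is denoted $\partial_\infty(W,S)$. For word-hyperbolic $W$ it is the Gromov boundary (see Chapter 12 in [Da]). Świątkowski [Sw1] found a condition on the nerve of a right-angled system which guarantees that the boundary is the space defined below. Here we allow arbitrary Coxeter systems, and we find conditions that are also necessary.

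**1.1 Definition.** A ball $B\subset S^{n+1}$ is *flat* if some homeomorphism of $S^{n+1}$ takes it to a hemisphere. Its boundary sphere is then also called flat. The *$n$-dimensional Sierpiński compactum* $\Pi_n$ is obtained from $S^{n+1}$ by deleting the interiors of a null family of pairwise disjoint flat balls with dense union. (A family is *null* if, for each $\varepsilon>0$, only finitely many members have diameter above $\varepsilon$.) The boundaries of these balls are the *peripheral spheres*.

By a theorem of Cannon, $\Pi_n$ does not depend on the choices ([Ca], Theorem 7.2.7 in [DV]).

Recall that $T\subset S$ is *spherical* if the special subgroup $W_T$ is finite, and that the nonempty spherical subsets are the simplices of the *nerve* $L$. We write $m_{st}$ for the order of $st$.

**1.2 Definition** (holes).

1. A *system of holes* is a list $T_1,\dots,T_k$, $k\ge1$, of nonspherical subsets of $S$. We denote by $C_i$ the full subcomplex of $L$ spanned by $T_i$.
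2. The *capped system* $(W',S')$ has $S'=S\cup\{c_1,\dots,c_k\}$, where $m_{c_it}=2$ for $t\in T_i$, and $m_{c_it}=\infty$ for all other $t\ne c_i$. Its nerve $L'$ is $L$ with a cone $\mathrm{st}(c_i)$ attached along each $C_i$.
3. $L$ is an *$(n+1)$-sphere with holes* $T_1,\dots,T_k$ if $L'$ is a PL manifold homeomorphic to $S^{n+1}$.
4. A subset $T\subset S$ is *isolated* if $\{t\in T:m_{st}=2\}$ is spherical for each $s\in S\setminus T$. A system of holes is *isolated* if each $T_i$ is isolated and $T_i\cap T_j$ is spherical for $i\ne j$.

A *generalized homology $m$-sphere* is an $m$-dimensional complex in which the link of each $j$-simplex, including the empty one ($j=-1$), has the homology of $S^{m-j-1}$. We say that $(W,S)$ *has no finite factor* if all its irreducible components are infinite. Deleting finite components does not change the boundary, so this is only a normalization.

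**1.3 Theorem.** *Let $n\ge1$, and let $(W,S)$ be a Coxeter system with no finite factor. Then $\partial_\infty(W,S)\cong\Pi_n$ if and only if there is an isolated system of holes $T_1,\dots,T_k$ such that:*

1. *$L'$ is a generalized homology $(n+1)$-sphere;*
2. *$L'\setminus\mathrm{st}(c_i)$ is simply connected for each $i$;*
3. *$\partial_\infty(W',S')\cong S^{n+1}$, and $\partial_\infty(W_{T_i},T_i)\cong S^n$ for each $i$.*

An isolated system satisfying (1) rules out finite factors by itself: such a factor would lie in every $T_i$, making $L'$ a cone. In the following two cases condition (3) can be eliminated.

**1.4 Corollary.** *Let $(W,S)$ be a Coxeter system with no finite factor.*

1. *If $L$ is an $(n+1)$-sphere with holes, then $\partial_\infty(W,S)\cong\Pi_n$ if and only if these holes form an isolated system.*
2. *If $n\le2$, then $\partial_\infty(W,S)\cong\Pi_n$ if and only if $L$ is an $(n+1)$-sphere with an isolated system of holes.*

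In a right-angled system, $T$ is isolated exactly when it spans a 3-convex subcomplex in the sense of [Sw1]. Thus Theorem 1.3 of [Sw1] is the right-angled case of the "if" part of Corollary 1.4(1). The next result answers Question 4.10 of [Sw1].

**1.5 Corollary.** *A word-hyperbolic right-angled Coxeter group with Gromov boundary $\Pi_n$ exists if and only if $n\le2$. For arbitrary word-hyperbolic Coxeter groups, boundary $\Pi_n$ implies $n\le59$.*

One would like Corollary 1.4(2) to hold for all $n$. It does not.

**1.6 Theorem.** *Let $n\ge3$.*

1. *There is a right-angled system with no finite factor and with boundary $\Pi_n$ whose nerve has no PL embedding in $S^{n+1}$.*
2. *There is a right-angled system which has an isolated system of holes satisfying (1) and (2) of Theorem 1.3, but whose boundary is not $\Pi_n$.*
3. *If $n\ge4$, no algorithm decides whether a right-angled system has boundary $\Pi_n$.*

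So condition (3) cannot be dropped for $n\ge3$. For such $n$ and singular nerves, Theorem 1.3 is a reduction to the problem of recognizing Coxeter systems with sphere boundary. We do not solve that problem.

**1.7 Remark.** Our interest is in $n\ge2$, although the proofs need not exclude $n=1$. That case was studied for planar nerves in [Sw1], [Sw2] and [Ha], and for all hyperbolic Coxeter groups by Danielski, Kapovich and Świątkowski [DKS]. We borrow two ideas from [DKS], where they are traced to Bourdon–Kleiner [BK] and Kapovich–Kleiner [KK]. One is that a reflection whose wall meets a peripheral sphere preserves that sphere. The other is that doubling along peripheral subgroups produces a sphere boundary; see also Lafont–Tshishiku [LT] for hyperbolic groups in higher dimensions.

Section 2 finds the holes, assuming that the boundary is $\Pi_n$. Sections 3–5 develop tools: a substitute for hyperbolicity near isolated special subgroups, a tree-like decomposition of $\partial_\infty(W',S')$, and a flatness criterion. Theorem 1.3 is proved in Section 6, and the other results in Section 7.

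## 2. Peripheral spheres are boundaries of special subgroups.

The first step towards Theorem 1.3 is the following.

**2.1 Proposition.** *If $\partial_\infty(W,S)\cong\Pi_n$, then there is an isolated system of holes $T_1,\dots,T_k$ such that the peripheral spheres are exactly the $W$-translates of the sets $\partial_\infty(W_{T_i},T_i)$.*

We begin with standard facts and notation (see Chapters 4, 5, 7 and 12 in [Da]). Let $\Sigma$ be the Coxeter–Davis complex. For a closed convex $Y\subset\Sigma$, write $\partial Y$ for its visual boundary and $\overline Y=Y\cup\partial Y$. The compactum $\overline\Sigma$ is an absolute retract, and $\partial\Sigma$ is a $Z$-set in it. A ray from a point of $Y$ to a point of $\partial Y$ stays in $Y$. Hence $\partial$ commutes with nonempty intersections of closed convex sets.

The vertices of $\Sigma$ are the elements of $W$, and $x_0$ denotes the vertex $1$. The space $\Sigma$ is a union of compact contractible chambers $wK$, and $wK$ is the only chamber containing the vertex $w$.

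The fixed set of a reflection $r$ is its *wall* $M_r$. Walls are convex and form a locally finite family. Each wall splits $\Sigma$ into two closed convex *half-spaces*, which are unions of chambers and are interchanged by $r$. Their visual boundaries cover $\partial\Sigma$ and intersect in $\partial M_r$. For $s\in S$ we denote the half-spaces by $H_s^+\ni x_0$ and $H_s^-$.

For $T\subset S$, the Coxeter–Davis complex of $W_T$ is a convex subcomplex $\Sigma_T$. It meets only the chambers $uK$ with $u\in W_T$. Put
$$N_T=W_TK=\bigcap_{u\in W_T,\ s\in S\setminus T}uH_s^+,\qquad D_T=\bigcap_{t\in T}H_t^+ .$$
Then $\partial N_T=\partial\Sigma_T$. Every chamber lies in exactly one of the sets $uD_T$, $u\in W_T$, and $uD_T\cap N_T=uK$. In particular $\partial(uD_T)\cap\partial N_T=\emptyset$.

**2.2 Lemma.** *Homeomorphisms of $\Pi_n$ permute the peripheral spheres, and each peripheral sphere is a retract of $\Pi_n$.*

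**Proof:** Both facts are well known. An $n$-sphere in $\Pi_n$ which is not peripheral separates $\Pi_n$, since both its complementary domains in $S^{n+1}$ meet $\Pi_n$. A peripheral sphere $P$, bounding a deleted ball $B$, does not separate. Indeed, adding each of the other balls to the side containing its boundary would, by nullity, turn a separation of $\Pi_n\setminus P$ into one of $S^{n+1}\setminus B$. This gives the first claim.

For the second, retract the ball $S^{n+1}\setminus\mathrm{int}\,B$ radially from an interior point not in $\Pi_n$. ∎

**Proof of Proposition 2.1:** Let $P\subset\partial\Sigma$ be a peripheral sphere.

**Claim.** *There is a ball $B$ centred at $x_0$ such that, for every $x\in\Sigma$, some ray from $x$ to a point of $P$ meets $B$.*

Since $P$ is an ANR, a retraction $\partial\Sigma\to P$ extends to $\overline\Sigma\setminus B$ for some $B$. If all rays from $x$ to $P$ missed $B$, they would contract $P$ in $\overline\Sigma\setminus B$, and hence in $P$. This is impossible, which proves the claim.

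Say that a wall *hides* $P$ from a vertex $w$ if $P$ misses the visual boundary of the half-space containing $w$. A wall which hides $P$ from $x_0$ meets $B$, as we see by applying the claim to a point $x$ in the other half-space. So only finitely many walls hide $P$ from any given vertex. After translating $P$, and choosing $B$ anew, we may assume that this number is smallest at $x_0$. Then no wall $M_s$, $s\in S$, hides $P$ from $x_0$, for otherwise the number would be smaller at the vertex $s$.

Put $T=\{s\in S:sP=P\}$. We show that $P=\partial\Sigma_T$. If $s\notin T$ then $sP\cap P=\emptyset$, so $P$ misses $\partial M_s$. As $P$ is connected and not hidden by $M_s$, it lies in $\partial H_s^+$. Since $W_T$ preserves $P$, we get $P\subset\partial(uH_s^+)$ for all $u\in W_T$. Thus $P\subset\partial N_T=\partial\Sigma_T$.

Conversely, for $u\in W_T$ apply the claim to the vertex $u^{-1}$ and translate by $u$. This gives a ray from $x_0$ to $P$ which meets $uB$. Hence every limit point of $W_Tx_0$ lies in $P$, that is, $\partial\Sigma_T\subset P$.

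If $s\in S\setminus T$ commuted with all elements of a nonspherical $J\subset T$, it would fix the nonempty set $\partial\Sigma_J\subset P$ pointwise, forcing $sP=P$. So $T$ is isolated.

Since $S$ has finitely many subsets, there are finitely many orbits of peripheral spheres. Choose one set $T_i$ as above for each orbit. For $i\ne j$ the set $\partial\Sigma_{T_i\cap T_j}$ lies in two disjoint spheres. It is therefore empty, and $T_i\cap T_j$ is spherical. ∎

## 3. Geodesics approaching an isolated special subgroup.

In this section $(W,S)$ is arbitrary and $T\subset S$ is isolated. We write $N=N_T$, $D=D_T$ and $P=\partial N$. The next result plays the role that Proposition 5.3 of [Sw1] plays for cubical complexes.

**3.1 Proposition.** *There is a compact set $Q\subset N$ such that, for each $u\in W_T$, every geodesic from a vertex in $uD$ to a point of $\overline N$ meets $uQ$.*

**3.2 Lemma.** *There is a finite set $F\subset W_T$, containing $1$, such that $H_s^-\subset FD$ for all $s\in S\setminus T$.*

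**Proof:** Fix $s\notin T$. We first show that only finitely many walls of reflections of $W_T$ meet $M_s$.

Consider the geometric representation $W\subset GL(V)$, with simple roots $\alpha_t$ and invariant form $\langle\alpha_t,\alpha_{t'}\rangle=-\cos(\pi/m_{tt'})$. Let $\alpha=\sum_{t\in T}a_t\alpha_t$, $a_t\ge0$, be the root of such a wall. Its reflection and $s$ generate a finite group, so $|\langle\alpha,\alpha_s\rangle|\le1$.

Put $J=\{t\in T:m_{st}=2\}$. We have $\langle\alpha_t,\alpha_s\rangle=0$ for $t\in J$, and $\langle\alpha_t,\alpha_s\rangle\le-1/2$ for $t\in T\setminus J$. Hence $\sum_{t\notin J}a_t\le2$. Since $J$ is spherical, the form is positive definite on the span of the $\alpha_t$, $t\in J$. So the equation $\langle\alpha,\alpha\rangle=1$ bounds the remaining coefficients as well. The reflections in question thus lie in a compact subset of $GL(V)$. They are finite in number, because $W$ is discrete (Section 6.2 in [Hu]).

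Now let $g$ be a vertex in $H_s^-$, with $g\in vD$ and $v\in W_T$. The vertex $s$ lies in $H_s^-\cap D$, so $\ell(v)$ walls of $W_T$ separate it from $g$, where $\ell$ is the word length. Each of these walls meets both $H_s^-$ and $\Sigma_T\subset H_s^+$, so it meets $M_s$. This bounds $\ell(v)$. ∎

In particular, $\partial(vH_s^-)\cap P=\emptyset$ for all $v\in W_T$ and $s\notin T$.

**Proof of Proposition 3.1:** Put $Q=F^{-1}FK$. We may assume $u=1$. Let $\gamma$ be a geodesic from a vertex $x\in D$ to a point of $\overline N$. If $x\in N$ then $x=x_0\in Q$, so suppose $x\notin N$.

Let $z$ be any point of $\gamma$ outside $N$. Then $z\notin vH_s^+$ for some $v\in W_T$ and $s\notin T$. Some later point of $\gamma$ lies in $vH_s^+$. This is clear for a segment, and for a ray it follows from $\partial(vH_s^-)\cap P=\emptyset$. By convexity $x\notin vH_s^+$, so both $x$ and $z$ lie in $vH_s^-\subset vFD$. The vertex $x$ lies in only one translate of $D$, so $v\in F^{-1}$. Therefore $z\in F^{-1}FD$.

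The closed set $F^{-1}FD$ has no limit point in $P$, so $\gamma$ must enter $N$. Its first point in $N$ belongs to $F^{-1}FD\cap N=Q$. ∎

For $Y\subset\overline\Sigma$, let $\mathrm{Sh}(Y)$ be the set of $z\in\overline\Sigma$ such that the geodesic $[x_0,z]$, endpoints included, meets $Y$. By convexity of the metric and the definition of the cone topology, for each bounded $Y\subset\Sigma$ the family $\mathrm{Sh}(gY)$, $g\in W$, is null in $\overline\Sigma$.

**3.3 Corollary.**

1. *$gP\cap P=\emptyset$ for all $g\in W\setminus W_T$.*
2. *The family $\mathrm{Sh}(g\overline N)$, indexed by the cosets $gW_T$, is null.*
3. *The family $u\overline D$, $u\in W_T$, is null, and $W_T$ acts properly and cocompactly on $\overline\Sigma\setminus P$.*

**Proof:** (1) A ray from the vertex $g$ to a point of $gP\cap P$ would lie in $g\Sigma_T$. This set misses $N$, contrary to Proposition 3.1.

(2) Choose the coset representative $g$ so that $x_0\in gD$. Then $\mathrm{Sh}(g\overline N)\subset\mathrm{Sh}(gQ)$.

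(3) All vertices in $uD$ lie in $\mathrm{Sh}(uQ)$. Hence $u\overline D\subset\mathrm{Sh}(uQ')$ for a fixed compact neighbourhood $Q'$ of $Q$, which gives nullity. The points $ux_0\in u\overline D$ accumulate only in $P$. So the compact sets $u\overline D$ form a locally finite family in $\overline\Sigma\setminus P$. Their union is closed and dense in this space, so they cover it. ∎

## 4. Tree decompositions of boundaries.

The following notion is a variant of the tree systems of compacta from [Sw4]. For an oriented edge $e$, we write $\bar e$ for its reverse.

**4.1 Definition.** A *tree decomposition* of a compact metric space $Z$ over a rooted tree assigns a closed set $Z_e\subset Z$ to each oriented edge $e$, so that:

- (i) $Z_e\cup Z_{\bar e}=Z$, and $P_e:=Z_e\cap Z_{\bar e}$ is nonempty;
- (ii) $Z_e\cap Z_{e'}=\emptyset$ for distinct edges $e,e'$ with the same initial vertex;
- (iii) the sets $Z_e$, for $e$ pointing away from the root, form a null family.

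The *piece* at a vertex $v$ is $Z_v=\bigcap Z_{\bar e}$, where $e$ runs over the edges starting at $v$.

**4.2 Lemma.** *Let $Z$ and $Z'$ have tree decompositions over the same rooted tree. Let $f_v:Z_v\to Z'_v$ be homeomorphisms such that, for each edge $e=(v,w)$, the maps $f_v$ and $f_w$ agree on $P_e$ and send it onto $P'_e$. Then they extend to a homeomorphism $f:Z\to Z'$ with $f(Z_e)=Z'_e$ for all $e$.*

**Proof:** If $e'$ follows $e$ without backtracking, then $Z_{e'}\subset Z\setminus Z_{\bar e}\subset\mathrm{int}\,Z_e$. So pieces at adjacent vertices meet in the corresponding $P_e$, and other pairs of pieces are disjoint. For each ray $e_1,e_2,\dots$ from the root, $\bigcap_jZ_{e_j}$ is a single point. This is a bijection from such rays to the points lying in no piece. We thus get a bijection $f$ extending all $f_v$, with $f(Z_e)=Z'_e$. It remains to check continuity.

At a point given by a ray, continuity follows from (iii), because the sets $Z_{e_j}$ are neighbourhoods of that point. Now let $z_j\to z\in Z_v$. After passing to a subsequence, one of three cases occurs.

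- All $z_j$ lie in $Z_v$. Then we use continuity of $f_v$.
- We have $z_j\in Z_{e_j}$ for pairwise distinct edges $e_j$ starting at $v$. Pick $y_j\in P_{e_j}\subset Z_v$. By (iii), $y_j\to z$ and $d(f(z_j),f(y_j))\to0$, so $f(z_j)\to f(z)$.
- All $z_j$ lie in $Z_e$ for one edge $e=(v,w)$. Then $z\in P_e\subset Z_w$, and each $z_j$ lies in $Z_w$ or in some $Z_{e'}$ with $e'\ne\bar e$ starting at $w$. No such $Z_{e'}$ contains $z$, so one of the first two cases applies at $w$. ∎

Now fix an isolated system of holes, and let $\Sigma'\supset\Sigma$ be the Coxeter–Davis complex of $(W',S')$. Put $T_i'=T_i\cup\{c_i\}$ and $P_i=\partial\Sigma_{T_i}=\partial\Sigma'_{T'_i}$. It is immediate from Definition 1.2 that *$T_i'$ is isolated in $S'$*. Call the conjugates of the $c_i$ in $W'$, and their walls, *peripheral*.

**4.3 Lemma.** *Peripheral walls are pairwise disjoint, and $\partial M_{c_i}=P_i$. The visual boundaries of their half-spaces form a tree decomposition of $\partial\Sigma'$ over the dual tree. The piece at the root is $\partial\Sigma$, and the sets $P_e$ in it are the $wP_i$, $w\in W$. All other pieces are $W'$-translates of this one.*

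**Proof:** No conjugate of $c_j$ lies in $W$, as the homomorphism $W'\to\mathbb Z/2$ counting the letters $c_1,\dots,c_k$ shows. So $c_i$ is the only peripheral reflection in $W'_{T_i'}=W_{T_i}\times\langle c_i\rangle$. Every spherical subset of $S'$ lies in $S$ or in some $T_i'$. Hence a point stabilizer contains at most one peripheral reflection, and peripheral walls are disjoint. They cut $\Sigma'$ into translates of $N_S$, and the walls adjacent to $N_S$ are the $wM_{c_i}$, $w\in W$. We take $N_S$ as the root.

The subcomplex $\Sigma'_{T_i'}$ is the product of $\Sigma_{T_i}$ and an edge. Its middle level is closed in $M_{c_i}$. It is also open there, because spherical sets containing $c_i$ lie in $T_i'$. So it is the whole wall. This gives $\partial M_{c_i}=P_i$, and condition (i).

If $r\ne c_i$ is a peripheral reflection, then $r\notin W'_{T_i'}$. By Corollary 3.3(1), $r$ fixes no point of $P_i$. So distinct peripheral walls have disjoint visual boundaries. The visual boundaries of two disjoint half-spaces can meet only within those of both walls, and (ii) follows.

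Finally, if a half-space of $gM_{c_i}$ misses $x_0$, its visual boundary lies in $\mathrm{Sh}(g\overline{N}_{T_i'})$. So (iii) follows from Corollary 3.3(2). ∎

## 5. Flatness of boundaries of peripheral walls.

We will use the following known result.

**5.1 Theorem.** *Suppose that $(W,S)$ has no finite factor and $\partial\Sigma\cong S^m$, $m\ge2$. Then $L$ is a simply connected generalized homology $m$-sphere, and $L\setminus\sigma$ is contractible for each nonempty simplex $\sigma$.*

Indeed, since $\partial\Sigma$ is a $Z$-set, $W$ is a virtual Poincaré duality group of dimension $m+1$ and is simply connected at infinity. By Theorem 10.9.2 in [Da], the first property makes $L$ a generalized homology $m$-sphere. By Theorem 9.2.2 in [Da], the second makes $L$ and all $L\setminus\sigma$ simply connected. Finally, $L\setminus\sigma$ is acyclic by duality.

Put $K_s=K\cap M_s$, and $K^A=\bigcup_{s\in A}K_s$ for $A\subset S$. Recall that $K^A$ is homotopy equivalent to the full subcomplex of $L$ spanned by $A$. The next proof adapts Davis's method of attaching chambers one at a time.

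**5.2 Lemma.** *Under the assumptions of Theorem 5.1, let $T\ne S$ be isolated. Then $\Omega=\partial\Sigma\setminus\partial\Sigma_T$ is homotopy equivalent to $W_TK^{S\setminus T}$.*

**Proof:** We keep the notation of Section 3. Let $\delta(w)$ be the word distance from $w$ to $W_T$. It counts the walls which separate $x_0$ from $w$ and are not walls of $W_T$. So it is monotone for the prefix order $\le$ on $W$. Let $E_j$ be the union of the chambers $wK$ with $\delta(w)>j$, and put $\widehat E_j=E_j\cup\Omega$.

**Claim 1.** *The inclusion $E_j\subset E_0$ is a homotopy equivalence.*

Let $\Lambda=\{w:0<\delta(w)\le j\}$. Each $w\in\Lambda$ lies in some $uH_s^-$ with $u\in W_T$, $s\notin T$, and so does every $w'\ge w$. By Lemma 3.2, this half-space contains only finitely many elements of $\Lambda$. Hence we can list $\Lambda$ as $w_1,w_2,\dots$ so that each element comes after all larger ones.

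Let $I$ be the set of $s\in S$ with $w_is<w_i$. It is nonempty and spherical, and all elements of $w_iW_I$ are $\le w_i$. Therefore
$$w_iK\cap(E_j\cup w_1K\cup\dots\cup w_{i-1}K)=w_iK^{S\setminus I}.$$
This set is contractible by Theorem 5.1. So each chamber is attached along a contractible subcomplex, and the claim follows.

**Claim 2.** *$\widehat E_j$ is a closed neighbourhood of $\Omega$ in $\overline\Sigma\setminus P$, and $E_j\subset\widehat E_j$ is a weak homotopy equivalence.*

The set $\Sigma\setminus E_j$ lies within bounded distance of $N$, so its limit points at infinity are in $P$. This gives the first assertion. It also shows that a compact subset of $\widehat E_j$ stays in $\widehat E_j$ under the geodesic deformation of $\overline\Sigma$ onto a sufficiently large ball about $x_0$. This gives the second.

**Claim 3.** *The inclusion $\Omega\subset\widehat E_0$ is a weak homotopy equivalence.*

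Let $\Gamma<W_T$ be torsion-free of finite index. By Corollary 3.3(3), $(\overline\Sigma\setminus P)/\Gamma$ is a compact ANR. It contains the closed manifold $\Omega/\Gamma$, which is the intersection of its compact neighbourhoods $\widehat E_j/\Gamma$. So for large $j$ the set $\widehat E_j/\Gamma$ deforms into $\Omega/\Gamma$ within $\widehat E_0/\Gamma$, keeping $\Omega/\Gamma$ fixed.

Lifting this deformation, we get a retraction $\widehat E_j\to\Omega$ which is homotopic in $\widehat E_0$, relative to $\Omega$, to the inclusion. By Claims 1 and 2, $\widehat E_j\subset\widehat E_0$ is a weak equivalence. Hence $\Omega\subset\widehat E_0$ is both injective and surjective on all $\pi_q$, $q\ge0$, proving Claim 3.

To finish, note that moving points along shortest geodesics to the convex set $N$ is a deformation retraction of $E_0$ onto $E_0\cap N=W_TK^{S\setminus T}$. ∎

We also need the 1-LCC flatness theorem: *an $n$-sphere $P\subset S^{n+1}$ is flat if, for each $\xi\in P$ and each neighbourhood $O$ of $\xi$, all loops in $S^{n+1}\setminus P$ sufficiently close to $\xi$ contract in $O\setminus P$.* For $n=1$ this is the Schoenflies theorem. For larger $n$ it combines the generalized Schoenflies theorem with results of Bing [Bi] for $n=2$, of Freedman and Quinn for $n=3$ (Section 9.3 in [FQ]), and of Černavskii and Daverman for $n\ge4$ (Section 7.6 in [DV]).

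**5.3 Proposition.** *Suppose that an isolated system of holes satisfies (1) and (3) of Theorem 1.3. Then $P_i$ is flat in $\partial\Sigma'$ if and only if $L'\setminus\mathrm{st}(c_i)$ is simply connected.*

**Proof:** We work in $\Sigma'$. By (1), $W'$ has no finite factor. Put $G=W_{T_i}$ and $X=K^{S'\setminus T_i'}$, so that $X\simeq L'\setminus\mathrm{st}(c_i)$. Since $X$ misses $K_{c_i}$, the space $W'_{T_i'}X$ consists of two disjoint copies of $GX$. By Alexander duality, $\partial\Sigma'\setminus P_i$ has two components, both acyclic. They are the sets $\partial H^\pm_{c_i}\setminus P_i$. By Lemma 5.2, each is homotopy equivalent to $GX$.

The space $GX$ is Davis's basic construction for $G$ and $X$, with mirrors $X\cap K_t$, $t\in T_i$. As it is acyclic, the intersection of mirrors over any spherical subset of $T_i$ is acyclic (Section 8.2 in [Da]). In this situation $GX$ is simply connected if and only if $X$ is (Theorem 9.1.3 in [Da]). This proves the "only if" part.

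For the converse, let $U$ be either component, now known to be simply connected. We verify the 1-LCC condition by an argument modelled on Bestvina's boundary swapping [Be]. By Corollary 3.3(3), $G$ acts properly and cocompactly on $U$, and

$(*)$ for each compact $Y\subset U$ the family $u(Y\cup\{x_0\})$, $u\in G$, is null.

Fix $\eta\in U$, and a compact path connected $Y\subset U$ containing $\eta$ such that the translates of its interior cover $U$. The map $u\mapsto u\eta$ extends to a map $\varphi$ from the 2-skeleton of $\Sigma_{T_i}$ to $U$ which is equivariant for a torsion-free subgroup of finite index.

Given a loop $\gamma$ in $U$, cut it into arcs $\gamma_p\subset u_pY$ with $u_p\in G$. By properness, consecutive $u_p$ are at uniformly bounded distance. Join them by shortest edge paths to get a loop $\lambda$ in $\Sigma_{T_i}$. Join also the initial point of $\gamma_p$ to $u_p\eta$ within $u_pY$.

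To obtain a homotopy from $\gamma$ to $\varphi\lambda$, it remains to fill one loop for each $p$. That loop lies in $u_pY_1$, where $Y_1\subset U$ is compact and independent of $\gamma$. Since $U$ is a simply connected manifold, it can be filled in $u_pY_2$, with $Y_2\subset U$ again compact and independent of $\gamma$.

Now let $\gamma$ run through a sequence of loops converging to $\xi\in P_i$. The elements $u_p$ then leave every finite set. By $(*)$, the loops $\lambda$ and the above homotopies converge to $\xi$. The space $\overline{\Sigma}_{T_i}$ is locally contractible and $P_i$ is a $Z$-set in it. So the loops $\lambda$ bound disks in the 2-skeleton which converge to $\xi$. By $(*)$, the images of these disks under $\varphi$ converge to $\xi$ too. Thus the loops $\gamma$ bound disks in $U$ converging to $\xi$, and $P_i$ is flat. ∎

## 6. Proof of Theorem 1.3.

*The conditions are sufficient.*

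By (3) and Proposition 5.3, each $P_i$ is a flat $n$-sphere in $\partial\Sigma'\cong S^{n+1}$. So the sets $\partial(wH^-_{c_i})$, $w\in W$, are flat balls. By Lemma 4.3, the distinct ones among them form a null family of pairwise disjoint sets, and $\partial\Sigma$ is the complement of their interiors.

It remains to see that their union is dense. Let $\xi\in\partial\Sigma$, and choose $w_j\in W$ with $w_jx_0\to\xi$. The set $w_j\overline{N}_{T_1'}$ contains $w_jx_0$ and meets $\partial\Sigma'$ in $w_jP_1$. By Corollary 3.3(2), either infinitely many of these sets coincide or their diameters tend to $0$. In both cases $\xi$ lies in the closure of $\bigcup_jw_jP_1$. Hence $\partial\Sigma\cong\Pi_n$.

*The conditions are necessary.*

Suppose that $\partial\Sigma\cong\Pi_n$, and take the isolated system of holes from Proposition 2.1. Consider the tree decomposition of $Z=\partial\Sigma'$ from Lemma 4.3. Every piece $Z_v$ is homeomorphic to $\Pi_n$, and the sets $P_e$, for $e$ starting at $v$, are exactly its peripheral spheres. We build a matching decomposition of $S^{n+1}$.

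We use the shrinking theorem for null families of starlike-equivalent sets (Section 8 in [Dv]; see also Theorems 1 and 2 in [An]). It implies that *a null family of disjoint flat balls in an open set $O\subset S^{n+1}$ can be made to have all diameters below any given $\varepsilon>0$ by a homeomorphism which is the identity outside $O$.*

Embed the root piece in $S^{n+1}$ as in Definition 1.1. Inductively, let $e=(v,w)$ point away from the root, with $w$ at distance $d$ from the root. Suppose that an embedding $f_v$ of $Z_v$ is given, and let $B_e$ be the deleted flat ball bounded by $f_v(P_e)$.

Realize $Z_w$ as in Definition 1.1. The sphere $P_e$ then bounds a ball containing $Z_w$. By coning, extend $f_v|_{P_e}$ to a homeomorphism of this ball onto $B_e$. The other deleted balls of $Z_w$ go to a null family of disjoint balls in $\mathrm{int}\,B_e$. Their boundaries are bicollared, so they are flat. Shrink them within $\mathrm{int}\,B_e$ to diameters below $1/d$. This defines $f_w$, and the balls $B_{e'}$ for the edges $e'$ following $e$.

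The sets $Z'_e=B_e$ and $Z'_{\bar e}=S^{n+1}\setminus\mathrm{int}\,B_e$ form a tree decomposition of $S^{n+1}$ with pieces $f_v(Z_v)$. Condition (iii) holds because each generation of balls is null, by induction, and the bounds $1/d$ tend to $0$. Lemma 4.2 gives a homeomorphism $\partial\Sigma'\to S^{n+1}$ taking each $P_i$ to a flat sphere. This proves (3).

Each $T_i$ is a proper subset of $S$, since $\Pi_n$ is not a sphere. So $m_{c_is}=\infty$ for some $s$, and $c_i$ lies in an infinite component of $(W',S')$. Consequently $W'$, like $W$, has no finite factor. Theorem 5.1 now gives (1), and Proposition 5.3 gives (2). ∎

## 7. Consequences and examples.

*Criteria in terms of the nerve.*

**7.1 Lemma.** *Suppose that two systems of holes in $L$ have capped nerves $L'$ and $L''$ which are generalized homology $(n+1)$-spheres. If the first system is isolated, the two coincide up to order.*

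**Proof:** By Alexander duality, each system has $1+\mathrm{rank}\,H^n(L)$ members. Let $C_1,\dots,C_k$ correspond to the first system. They are pairwise distinct generalized homology $n$-spheres.

By duality, $L'\setminus\mathrm{st}(c_i)$ is connected. So is $C_j\setminus C_i$ for $j\ne i$, since $C_i\cap C_j$ is empty or a simplex. Paths through $c_j$ can thus be rerouted through $C_j\setminus C_i$, and $L\setminus C_i$ is connected.

On the other hand, the full subcomplex $C_i$ separates $L''$ into two components. One of them contains no vertex of $L$. Cone vertices are pairwise nonadjacent, so this component contains exactly one vertex. Its link lies in $C_i$, and equals $C_i$ because both are generalized homology $n$-spheres. So every $T_i$ occurs in the second system. ∎

**Proof of Corollary 1.4:** (1) Conditions (1) and (2) of Theorem 1.3 clearly hold for a sphere with holes. So does (3), because a Coxeter system whose nerve is a PL manifold homeomorphic to $S^m$ has boundary $S^m$. This is the sphere case of Theorem 2 in [Sw3], and for standard PL spheres it is Theorem (3b.2) in [DJ]. The "if" part follows. The "only if" part follows from Theorem 1.3 and Lemma 7.1.

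(2) If the boundary is $\Pi_n$, Theorems 1.3 and 5.1 give an isolated system for which $L'$ is a simply connected generalized homology sphere of dimension $n+1\le3$. Such a complex is a PL manifold, and it is a sphere by Perelman's theorem. The converse is contained in (1). ∎

*Hyperbolic groups.*

**Proof of Corollary 1.5:** Right-angled examples for $n=1,2$ are given in [Sw2] and [Sw1]. Let $W$ be hyperbolic with boundary $\Pi_n$. Discard its finite factors, and take the holes from Theorem 1.3.

We check that $W'$ is hyperbolic. By Moussong's criterion (Section 12.6 in [Da]), we must exclude irreducible affine subsets of rank at least 3, and pairs of disjoint commuting nonspherical subsets $J_1,J_2$. Neither occurs within $S$. An affine subset as above cannot contain $c_i$, whose labels are all $2$ or $\infty$. If $c_i\in J_1$ then $J_2\subset T_i$, and so $J_1\subset T_i'$ because $T_i'$ is isolated. Then $J_1\setminus\{c_i\}$ and $J_2$ form a forbidden pair in $S$.

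Thus $W'$ is a hyperbolic Coxeter group and a virtual Poincaré duality group of dimension $n+2$. It is right-angled if $W$ is. Januszkiewicz and Świątkowski [JS] proved that the dimension of such a group is at most 61, and at most 4 in the right-angled case (for the latter see also Proposition I.6.6 in [Da]). ∎

**7.2 Example.** The bound $n\le2$ needs right angles. Consider the classical linear diagram on $s_1,\dots,s_6$ with labels $5,3,3,3,3$. Its only proper nonspherical subset is $T=\{s_1,\dots,s_5\}$, and the group is hyperbolic by Moussong's criterion. The nerve is a 4-sphere with the single hole $T$. This hole is isolated, since $\{s_1,\dots,s_4\}$ has type $H_4$. So the boundary is $\Pi_3$.

*Singular nerves.*

By Lemmas 4.4 and 4.5 in [Sw1], any finite simplicial pair $(A,J)$ has an explicit subdivision in which $A$ is flag and $J$ is 3-convex. In the associated right-angled system, every union of components of $J$ is then isolated. We call this subdivision *adapted to $J$*, and we identify full subcomplexes with their vertex sets.

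For $n\ge3$, fix a compact contractible PL $(n+1)$-manifold $A_0$ whose boundary $R$ is not simply connected ([Ma], [Ke]). Note that $R$ is a homology $n$-sphere.

**Proof of Theorem 1.6(1):** Delete from $A_0$ the interior of an $(n+1)$-simplex disjoint from $R$, creating a boundary sphere $C$. Let $A$ be the subdivision of the result adapted to $R\cup C$. Consider the flag complexes
$$L=A\cup_R(a*R),\qquad \widetilde L=A\cup_RA^*,$$
where $a$ is a new vertex and $A^*$ is a second copy of $A$. Let $W,\widetilde W$ be their right-angled groups, and $\Sigma,\widetilde\Sigma$ their Coxeter–Davis complexes.

The complex $L$ is not a cone, so $W$ has no finite factor. It has no PL embedding in $S^{n+1}$, because the link $R$ of $a$ does not embed in $S^n$.

Capping the isolated holes $C,C^*$ of $\widetilde L$ gives the double of $A_0$. This PL manifold is a homotopy sphere, so it is homeomorphic to $S^{n+1}$. By Corollary 1.4(1), $\partial\widetilde\Sigma\cong\Pi_n$. We show that $\partial\Sigma\cong\partial\widetilde\Sigma$.

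The complex $L$ is $A$ capped along the isolated hole $R$. So Lemma 4.3 decomposes $\partial\Sigma$ over a tree $\mathcal T$, with translates of $\partial\Sigma_A$ as pieces. The kernel of the homomorphism $W\to\mathbb Z/2$ counting the letter $a$ acts on $\mathcal T$ with an edge as fundamental domain. The vertex groups are $W_A$ and $aW_Aa$, and the edge group is $W_R$. Hence $s\mapsto s$, $s^*\mapsto asa$ identifies $\widetilde W=W_A*_{W_R}W_{A^*}$ with this kernel, and its Bass–Serre tree with $\mathcal T$.

The complex $\widetilde\Sigma$ consists of translates of $\Sigma_A$ and $\Sigma_{A^*}$, glued along the disjoint translates of $\Sigma_R$ in the pattern of $\mathcal T$. Each translate of $\Sigma_R$ splits $\widetilde\Sigma$ into two convex subcomplexes. Their visual boundaries form a tree decomposition of $\partial\widetilde\Sigma$. Indeed, $R$ is isolated in $\widetilde L$, so conditions (ii) and (iii) follow from Corollary 3.3(1) and (2), as in Lemma 4.3.

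For $g\in\widetilde W$, consider the natural homeomorphisms $g\partial\Sigma_A\to g\partial\Sigma_A$ and $g\partial\Sigma_{A^*}\to ga\partial\Sigma_A$ from pieces of $\partial\widetilde\Sigma$ to pieces of $\partial\Sigma$. They agree on $g\partial\Sigma_R$, because $a$ fixes $\partial\Sigma_R$ pointwise. Lemma 4.2 gives $\partial\widetilde\Sigma\cong\partial\Sigma$. ∎

**Proof of Theorem 1.6(2):** The obstruction is of the kind used in Section 5 of [DJ]. Triangulate the suspension of $R$, with poles $a,b$. Delete the interior of an $(n+1)$-simplex missing the poles, creating a boundary sphere $C$. Let $L$ be the subdivision adapted to $C\cup\{a,b\}$. The hole $C$ is isolated, and $L'$ is again the suspension of $R$. So (1) and (2) of Theorem 1.3 hold.

If the boundary were $\Pi_n$, Theorem 1.3 and Lemma 7.1 would give $\partial\Sigma'\cong S^{n+1}$. The set $T=\{a,b\}$ is isolated in $S'$, and $\partial\Sigma'_T$ consists of two points. By Lemma 5.2, $W'_TK^{S'\setminus T}$ would be simply connected. But it retracts onto $K^{S'\setminus T}\simeq L'\setminus\{a,b\}\simeq R$, a contradiction. ∎

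**Proof of Theorem 1.6(3):** By a theorem of Novikov (see [CL]), for $n+1\ge5$ no algorithm decides whether a PL triangulated homology $(n+1)$-sphere $M$ is simply connected. Given $M$, delete the interior of an $(n+1)$-simplex, and let $L$ be the subdivision adapted to the resulting boundary sphere. This sphere is an isolated hole, and $L'\cong M$.

If $M$ is simply connected, it is homeomorphic to $S^{n+1}$, and the right-angled system with nerve $L$ has boundary $\Pi_n$ by Corollary 1.4(1). Conversely, if the boundary is $\Pi_n$, then $M$ is simply connected by Theorem 1.3, Lemma 7.1 and Theorem 5.1. ∎

## References

[An] F. Ancel, *Recursively squeezable sets are squeezable*, arXiv:2009.02817.

[Be] M. Bestvina, *Local homology properties of boundaries of groups*, Michigan Math. J. 43 (1996), 123–139.

[Bi] R. H. Bing, *A surface is tame if its complement is 1-ULC*, Trans. Amer. Math. Soc. 101 (1961), 294–305.

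[BK] M. Bourdon, B. Kleiner, *Combinatorial modulus, the combinatorial Loewner property, and Coxeter groups*, Groups Geom. Dyn. 7 (2013), 39–107.

[Ca] J. Cannon, *A positional characterization of the $(n-1)$-dimensional Sierpiński curve in $S^n$*, Fund. Math. 79 (1973), 107–112.

[CL] A. Chernavsky, V. Leksine, *Unrecognizability of manifolds*, Ann. Pure Appl. Logic 141 (2006), 325–335.

[DKS] D. Danielski, M. Kapovich, J. Świątkowski, *Complete characterizations of hyperbolic Coxeter groups with Sierpiński curve boundary and with Menger curve boundary*, arXiv:2110.01922.

[Dv] R. Daverman, Decompositions of Manifolds, Academic Press, 1986.

[DV] R. Daverman, G. Venema, Embeddings in Manifolds, Graduate Studies in Mathematics 106, AMS, 2009.

[Da] M. Davis, The Geometry and Topology of Coxeter Groups, Princeton University Press, 2008.

[DJ] M. Davis, T. Januszkiewicz, *Hyperbolization of polyhedra*, J. Diff. Geom. 34 (1991), 347–388.

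[FQ] M. Freedman, F. Quinn, Topology of 4-Manifolds, Princeton University Press, 1990.

[Ha] M. Haulmark, *Boundary classification and 2-ended splittings of groups with isolated flats*, arXiv:1704.07937.

[Hu] J. Humphreys, Reflection Groups and Coxeter Groups, Cambridge University Press, 1990.

[JS] T. Januszkiewicz, J. Świątkowski, *Hyperbolic Coxeter groups of large dimension*, Comment. Math. Helv. 78 (2003), 555–583.

[KK] M. Kapovich, B. Kleiner, *Hyperbolic groups with low-dimensional boundary*, Ann. Sci. École Norm. Sup. 33 (2000), 647–669.

[Ke] M. Kervaire, *Smooth homology spheres and their fundamental groups*, Trans. Amer. Math. Soc. 144 (1969), 67–72.

[LT] J.-F. Lafont, B. Tshishiku, *Hyperbolic groups with boundary an $n$-dimensional Sierpinski space*, arXiv:1505.03817.

[Ma] B. Mazur, *A note on some contractible 4-manifolds*, Ann. of Math. 73 (1961), 221–228.

[Sw1] J. Świątkowski, *Right-angled Coxeter groups with $n$-dimensional Sierpiński compacta as boundaries*, arXiv:1603.02152.

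[Sw2] J. Świątkowski, *Hyperbolic Coxeter groups with Sierpiński carpet boundary*, arXiv:1502.02044.

[Sw3] J. Świątkowski, *Trees of manifolds as boundaries of spaces and groups*, Geom. Topol. 24 (2020); arXiv:1304.5067.

[Sw4] J. Świątkowski, *Trees of metric compacta and trees of manifolds*, Geom. Topol. 24 (2020).
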